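\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Sums of seven cubes]{A short proof of Ottaviani's theorem\\ on sums of seven cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ottaviani proved that the $7$-secant variety of $(\PP^4,\OO(3))$ is a
hypersurface of degree $15$, and that the cube of its equation is a determinant
of order $45$. We give a short proof which can be checked entirely by hand.
The idea is to compare degrees in the direction of a cube, instead of total
degrees. In such a direction the determinant has degree at most $6$ and the
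equation has degree at least $2$, so the cube of the equation leaves no room for
another factor.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $K$ is algebraically closed and has characteristic zero.
Let $V$ be a vector space of dimension $n+1$. The classes of the sums
$v_1^d+\dots+v_s^d$, with $v_i\in V$, are dense in an irreducible subvariety
$\sigma_s(\PP(V),\OO(d))$ of $\PP(S^dV)$, called the $s$-secant variety of the
Veronese variety.

The dimensions of these varieties were determined by Alexander and Hirschowitz
(\cite{AH}, see also \cite{BO}). For cubics the count of parameters fails just
once. Seven linear forms in five variables depend on $35$ parameters, as many as
a cubic does, and yet $\sigma_7(\PP^4,\OO(3))$ is only a hypersurface.
Its equation was found by Ottaviani in \cite{Ot}.

From now on $\dim V=5$, and $\Gamma^\alpha V$ is the Schur module of the
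partition $\alpha$. The $SL(V)$-modules $\Gamma^{2,2,1,1}V$ and
$\Gamma^{2,1,1}V$, of dimension $45$, are dual to each other. Our purpose is to
give a simpler proof of the following result.

\begin{thm}[Ottaviani]\label{main}
For $\phi\in S^3V$, denote by
$B_\phi\colon\Gamma^{2,2,1,1}V\to\Gamma^{2,1,1}V$ the $SL(V)$-invariant
contraction with $\phi$. The variety $\sigma_7(\PP(V),\OO(3))$ is the
hypersurface defined by an irreducible form $P$ of degree $15$ on $S^3V$, which
satisfies
$$\det B_\phi=2P(\phi)^3.$$
\end{thm}

With the normalization of $\det B_\phi$ given in section 2, we also obtain, as
in \cite{Ot}, that $P$ has rational coefficients.

We know of two earlier arguments. In \cite{Ot} a rank estimate shows that $P^3$
divides $\det B_\phi$, the dimension of the secant variety being quoted from
Ciliberto and Hirschowitz \cite{CH}. The main difficulty is then to exclude the
degrees $5$ and $10$. For this the determinant of order $45$ is computed
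symbolically on a six-dimensional space of cubics, and a case analysis of
weights is applied to the resulting monomial. Abdesselam, Ikenmeyer and Royle
\cite{AIR} gave symbolic formulas for $P$ itself, and observed that these
reprove that the degree is $15$. They use a computer both for the nonvanishing
of their formulas and for the count of invariants of low degree.

Our argument runs as follows. For a polynomial $F\ne0$ on $S^3V$, let
$\delta(F)$ be the degree in $t$ of $F(\phi+tv^3)$, for general $\phi$ and $v$.
The same rank estimate gives $\delta(\det B)\le6$. On the other hand
$\delta(P)\ge2$, for otherwise $P(t_1v_1^3+\dots+t_8v_8^3)$ would be
proportional to $t_1\cdots t_8$, and an invariant cannot have degree $8$.
Hence $\delta(\det B/P^3)=0$, and this forces $\det B/P^3$ to be constant.
The degree $15$ comes out as a consequence.

This replaces both the symbolic determinant and the analysis of weights.
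What remains is to find one invertible $B_\phi$, and to check the dimension of
the secant variety. We do both in full. The first reduces to a circulant matrix
of order $5$, and the second to the conic through five points.

Several ingredients are borrowed, although we prove them again. The operator,
the rank estimate, the divisibility by $P^3$ and the use of $5\mid\deg P$ come
from \cite{Ot}; see \cite{LO} for the general construction and \cite[1.4]{RS}
for a related argument with syzygies. Our test cubic, the Klein cubic, appears
in \cite[Remark 3.4]{Ot}, where the value of the determinant is stated without
the calculation. The use of Cremona transformations for seven double points in
$\PP^4$ can be found in Laface and Ugaglia \cite{LU}. The inequality
$\deg P\ge 8$ is a case of a standard bound, see \cite[Cor.~3.2]{LM}.
The condition $\delta\ge2$ for a secant hypersurface, phrased in terms of
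multiplicity, is used for another purpose in \cite[Prop.~4.5]{CGJ}.
What we add is the comparison of $\delta(P)$ with $\delta(\det B)$, and the
triangular form in Lemma \ref{klein}.

Section 2 describes the operator and evaluates it at the Klein cubic.
Section 3 shows that the secant variety is a hypersurface.
Section 4 contains the comparison of degrees and the proof of Theorem \ref{main}.

\section{The contraction operator and the Klein cubic}

Choose a basis $e_a$ of $V$, indexed by $a\in\Z/5$, and identify $\wedge^5V$
with $K$ by $e_0\wedge\dots\wedge e_4=1$. Put $H=\Hom(V,\wedge^2V)$.
Write a cubic as $\phi=\sum_{a,b,c}\phi_{abc}\,e_ae_be_c$, with $\phi_{abc}$
symmetric in the indices, and define a bilinear form on $H$ by
$$\beta_\phi(M,N)=\sum_{a,b,c}\phi_{abc}\,N(e_a)\wedge M(e_b)\wedge e_c .$$
It is linear in $\phi$, and on a cube it is
\begin{equation}\label{cube}
\beta_{v^3}(M,N)=N(v)\wedge M(v)\wedge v .
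\end{equation}
Every cubic is a sum of cubes. So \eqref{cube} shows that the construction is
$SL(V)$-invariant, that $\beta_\phi$ is symmetric, and that its kernel contains
the maps $M_u\colon v\mapsto v\wedge u$, which form a copy of $V$ in $H$.
Thus $\beta_\phi$ induces a map
$$B_\phi\colon H/V\to (H/V)^\vee .$$

This is the operator of Theorem \ref{main}. Indeed, by Pieri's rule \cite{FH},
$H\simeq\wedge^4V\otimes\wedge^2V\simeq\Gamma^{2,2,1,1}V\oplus V$, and
$\Gamma^{2,1,1}V$ occurs exactly once in $\Gamma^{2,2,1,1}V\otimes S^3V$, so
the invariant contraction is unique up to a scalar.

We take on $H$ the $50$ coordinates $c^{ij}_a$ defined by
$$M(e_a)=\sum_{0\le i<j\le4}c^{ij}_a\;e_{a+i}\wedge e_{a+j},$$
and we group them in ten vectors $c^{ij}=(c^{ij}_a)_a\in K^5$.
For $M=M_u$, the coordinate $c^{02}_a$ is the coefficient of $e_{a+2}$ in $u$.
Hence each class in $H/V$ has exactly one representative with $c^{02}=0$, and
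the other nine vectors are coordinates on $H/V$. By $\det B_\phi$ we mean the
determinant of $\beta_\phi$ in these coordinates. All this holds over $\Z$, so
any other integral basis of $H/V$ gives the same determinant.

\begin{lemma}\label{rank}
For every $v\in V$ we have $\rk B_{v^3}\le6$.
\end{lemma}

\begin{proof}
Let $v\neq0$. The expression \eqref{cube} depends on $M$ only through the image
of $M(v)$ in $\wedge^2(V/\langle v\rangle)$, a space of dimension $6$.
\end{proof}

\begin{lemma}\label{klein}
For the Klein cubic $\kappa=3\sum_a e_a^2e_{a+1}$ we have $\det B_\kappa=\pm2$.
\end{lemma}

\begin{proof}
By definition $\beta_\kappa(M,N)=\sum_aN(e_a)\wedge E_a$, where
$$E_a=M(e_a)\wedge e_{a+1}+M(e_{a+1})\wedge e_a+M(e_{a-1})\wedge e_{a-1}.$$
Up to order and signs, the rows of $B_\kappa$ are therefore the coefficients of
$e_{a+i}\wedge e_{a+j}\wedge e_{a+k}$ in $E_a$, for the nine triples $ijk$
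different from $134$, which is the complement of the omitted pair $02$.
Let $T$ be the cyclic shift of $K^5$, so that $(Tc)_a=c_{a+1}$. With
$c^{02}=0$, the three summands of $E_a$ contribute to these coefficients as
follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
ijk & M(e_a)\wedge e_{a+1} & M(e_{a+1})\wedge e_a & M(e_{a-1})\wedge e_{a-1}\\
\hline
012 &                     & \underline{Tc^{01}} & \\
013 & \underline{-c^{03}} &                     & \\
023 &                     & \underline{Tc^{12}} & \\
123 & \underline{c^{23}}  &                     & \\
234 &                     &                     & \underline{T^{-1}c^{34}}\\
014 & \underline{-c^{04}} & Tc^{03}             & T^{-1}c^{12}\\
124 & \underline{c^{24}}  &                     & T^{-1}c^{23}\\
034 &                     & Tc^{23}             & \underline{T^{-1}c^{14}}\\
024 &                     & \underline{Tc^{13}} & \underline{T^{-1}c^{13}}\\
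\hline
\end{array}
$$
Each line contains exactly one vector, the underlined one, which does not occur
in an earlier line. So the matrix is block triangular. Eight of the diagonal
blocks are permutation matrices up to sign, and the last one has determinant
$$\det(T+T^{-1})=\det(1+T^2)=\prod_{\zeta^5=1}(1+\zeta)=2. \qedhere$$
\end{proof}

\section{The secant variety as a hypersurface}

Let $X\subseteq S^3V$ be the affine cone over $\sigma_7(\PP(V),\OO(3))$, that is,
the closure of the image of
$$f\colon V^7\to S^3V,\qquad f(v_1,\dots,v_7)=v_1^3+\dots+v_7^3 .$$
It is irreducible, stable under $SL(V)$, and defined over $\Q$.
By Lemma \ref{rank} and the semicontinuity of the rank,
\begin{equation}\label{42}
\rk B_\phi\le42\qquad\text{for all }\phi\in X .
\end{equation}

\begin{lemma}\label{hyp}
$X$ is a hypersurface in $S^3V$.
\end{lemma}

\begin{proof}
By \eqref{42} and Lemma \ref{klein} we have $\kappa\notin X$. So it suffices to
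find a point where the image of $df$ has codimension at most one. This image is
$\sum v_i^2V$, and its annihilator consists of the cubic forms $G$ on $V$ which
are singular at $v_1,\dots,v_7$. We take the seven vectors
$$e_0,\ \dots,\ e_4,\qquad (1,1,1,1,1),\qquad
(1,\tfrac12,\tfrac13,\tfrac14,\tfrac15).$$
A cubic $G$ singular at the first five contains only squarefree monomials, hence
$$G(x)=x_0x_1x_2x_3x_4\;Q(x_0^{-1},\dots,x_4^{-1})$$
for a quadratic form $Q$ vanishing at $e_0,\dots,e_4$. If $G$ is singular also
at the last two, then $Q$ is singular at $(1,1,1,1,1)$ and at $(1,2,3,4,5)$.
Let $L$ be the span of these two vectors. Then $Q$ descends to $K^5/L$, and if
$Q\neq0$ it defines a conic in the plane $\PP(K^5/L)$ through the images of the
five $e_a$. No three of these images are collinear, because a nonzero vector of
$L$ is an arithmetic progression and cannot have two zero coordinates.
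So the conic is unique, and $G$ is unique up to a scalar.
\end{proof}

\section{The degree in the direction of a cube}

By Lemma \ref{hyp}, the ideal of $X$ is generated by an irreducible form $P$,
which we may take with rational coefficients.

For a polynomial $F\ne0$ on $S^3V$, we regard $F(\phi+tv^3)$ as a polynomial in
$\phi$, $v$ and $t$, and $\delta(F)$ is its degree in $t$. Clearly
$\delta(FG)=\delta(F)+\delta(G)$. If $\delta(F)=0$, then $F$ is unchanged by
adding a cube to its argument, and so $F$ is constant.

\begin{lemma}\label{two}
$\delta(P)\ge2$.
\end{lemma}

\begin{proof}
As $X$ is stable under $SL(V)$, which has no nontrivial characters, $P$ is
invariant. Acting with a primitive fifth root of unity, seen as a scalar matrix,
we find that $5$ divides $\deg P$. In particular $\deg P\ne8$.

Some sum of eight cubes lies outside $X$. Otherwise, by taking closures, we would
have $X+v^3\subseteq X$ for every $v$, and $X$ would contain all cubics.
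So for suitable $v_1,\dots,v_8$ the form
$$g(t_1,\dots,t_8)=P(t_1v_1^3+\dots+t_8v_8^3)$$
is nonzero, and $\deg g=\deg P$. It vanishes whenever some $t_i$ is zero, hence
it is divisible by $t_1\cdots t_8$. Since $\deg g\ne8$, it has degree at least
$2$ in some $t_i$. This gives $\delta(P)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The form $D(\phi)=\det B_\phi$, of degree $45$, is nonzero by Lemma \ref{klein}.
Write $D=P^mR$, with $R$ not divisible by $P$.

Choose $\phi\in X$ and $\psi\in S^3V$ such that $R(\phi)\ne0$ and
$dP_\phi(\psi)\ne0$. Then $\det(B_\phi+tB_\psi)$ vanishes at $t=0$ to order
exactly $m$. By \eqref{42}, in a suitable basis three columns of $B_\phi$ are
zero. Hence $m\ge3$.

In the same way, by Lemma \ref{rank}, in a suitable basis at most six columns of
$B_{v^3}$ are nonzero. So $\det(B_\phi+tB_{v^3})$ has degree at most $6$ in $t$,
for all $\phi\in S^3V$ and $v\in V$. With Lemma \ref{two} we get
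$$6\ \ge\ \delta(D)\ =\ m\,\delta(P)+\delta(R)\ \ge\ 3\cdot2+\delta(R).$$
Therefore $m=3$ and $\delta(R)=0$. Thus $R$ is a constant and $\deg P=15$.

Finally, $P(\kappa)$ is a nonzero rational number, so we can rescale $P$ over
$\Q$ to have $P(\kappa)=\frac12D(\kappa)=\pm1$. Evaluation of $D=P^3R$ at
$\kappa$ then gives $R=2$.
\end{proof}

\begin{rem}
The last chain of inequalities also gives $\delta(P)=2$. In geometric terms,
the hypersurface $\sigma_7(\PP^4,\OO(3))$ has multiplicity $15-2=13$ at the
points of the Veronese variety.
\end{rem}

\end{document}
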